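\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\BTZ}{\mathrm{BTZ}}

\title{\bf Sharp bounds on volume complexity for AdS$_3$ domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity=volume conjecture for all the AdS$_2$-sliced domain walls in AdS$_3$ which obey the dominant energy condition. We prove that, at fixed boundary entropy, the Janus solution and the thin Randall-Sundrum brane are the two extreme cases. The coefficient of the logarithmic divergence due to the interface is smallest for Janus and largest for the thin brane, and every intermediate value occurs. For the associated time-dependent black holes with reflection symmetry, the complexity rates are ordered in the opposite way at every time $t>0$. They all lie between the BTZ rates at times $t/2$ and $t$, and both limits are optimal. We also prove that the Janus rate strictly decreases with the deformation parameter. Every non-trivial wall reaches the BTZ late-time rate with exactly half of the BTZ relaxation exponent.
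\end{abstract}

\tableofcontents

\section{Introduction}

Holography translates quantum information into geometry. Entanglement entropy is measured by the area of an extremal surface \cite{RT}. The Complexity=Volume (CV) conjecture \cite{Susskind,SS} assigns the complexity $\mathcal{C}=\V/(GL)$ to a maximal slice of volume $\V$, where $L$ is the AdS radius. For a subregion, the slice is taken to end on the extremal surface \cite{Alishahiha}.

Conformal defects allow a direct comparison of these two notions. In a two-dimensional CFT with central charge $c$ and UV cutoff $\delta$, a defect at the center of an interval of length $l$ contributes
\beq
\Delta S=\log g=\frac{c}{6}\,\kappa\,,\qquad
\Delta\mathcal{C}=\frac23\,c\,\eta\,\log\frac{l}{\delta}+\text{finite terms}\,.
\label{defs}
\eeq
The coefficients $\kappa$ and $\eta$ are known in the following models:
\begin{itemize}
\item the Randall-Sundrum (RS) thin brane \cite{Azeyanagi,CGP}, for which
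\beq
\eta_\RS(\kappa)=2\sinh\frac{\kappa}{2}\,,
\label{etaRS}
\eeq
and its one-sided version, dual to a boundary CFT \cite{SW,BCT};
\item the Janus solution \cite{BGH} with deformation parameter $\gamma$, for which $e^{-\kappa}=\sqrt{1-2\gamma^2}$. Auzzi, Baiguera, Bonansea, Nardelli and Toccacelo \cite{ABBNT} obtained
\beq
\eta_\J(\kappa)=2\alpha_+\left[\mathbb{K}(m)-\mathbb{E}(m)\right],\qquad
\alpha_\pm^2=\frac{1\pm e^{-\kappa}}{2}\,,\qquad m=\frac{\alpha_-^2}{\alpha_+^2}\,,
\label{etaJ}
\eeq
where $\mathbb{K}$ and $\mathbb{E}$ are complete elliptic integrals.
\end{itemize}
The authors of \cite{ABBNT} concluded from these examples that $\eta$ and $\kappa$ are not universally related. They also studied the time-dependent Janus black hole numerically. For the sampled values of $\gamma$, the complexity rate decreased with $\gamma$ and approached the BTZ value at late times.

Later work extended the static computation to Janus AdS$_5$ \cite{BBT} and to the action proposal \cite{ABBN}. The evolution of the volume in the presence of a thin end-of-the-world brane was studied in \cite{Cooper,Aguilar}. In \cite{Aguilar}, the asymptotic rate was found analytically and the full time dependence numerically. Energy conditions have been used to obtain a complexity $g$-theorem \cite{Flory}, positivity of the complexity of formation \cite{EF}, and upper bounds on the rate in terms of the mass \cite{EF,Yang}. To our knowledge, neither the allowed range of $\eta$ at given $g$ nor an ordering of the finite-time rates of different walls has been established.

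In this paper we address both problems for walls which obey the dominant energy condition. This class includes any number of scalars with a potential bounded below by its asymptotic value, together with branes of positive tension. We prove the following statements.
\begin{enumerate}
\item For every wall, $\kappa\geq0$ and
\beq
\eta_\J(\kappa)\leq\eta\leq\eta_\RS(\kappa)\,.
\label{main1}
\eeq
Equality holds only for the Janus and the RS metric, respectively, and all the intermediate values occur.
\item Let $\R(t)$ be the complexity rate of the time-dependent black hole built from a reflection-symmetric wall with $\kappa>0$, in units of the late-time rate of the BTZ black hole with the same mass. For all $t>0$,
\beq
\R_\BTZ(t/2)<\R_\RS(t,\kappa)\leq\R(t)\leq\R_\J(t,\kappa)<\R_\BTZ(t)\,,\qquad
\partial_\kappa\R_\J(t,\kappa)<0\,.
\label{main2}
\eeq
Equality at a single time forces the metric to be RS or Janus. The two outer bounds are approached for $\kappa\to\infty$ and $\kappa\to0$, respectively.
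\item For the same walls, with $t$ in units of the inverse BTZ surface gravity,
\beq
1-\R(t)\asymp e^{-\sqrt2\,t}\,,\qquad\text{whereas}\qquad 1-\R_\BTZ(t)\asymp e^{-2\sqrt2\,t}\,.
\label{main3}
\eeq
Here $\asymp$ means that the ratio stays between two positive constants as $t\to\infty$.
\end{enumerate}
The numerical observations of \cite{ABBNT} recalled above are special cases of \eqref{main2} and \eqref{main3}.

In section \ref{s:walls} we show that every warp factor lies between the Janus and RS ones. Section \ref{s:static} contains the static computation and the proof of \eqref{main1}. In section \ref{s:slices} we construct the maximal slices of the time-dependent black holes, and in section \ref{s:rate} we prove \eqref{main2} and \eqref{main3}. We conclude in section \ref{s:concl}. An elementary integral is estimated in appendix \ref{app}.

\section{Domain wall geometries}
\label{s:walls}

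\subsection{Metric and energy condition}

We consider the metrics
\beq
ds^2=L^2\left(dy^2+a(y)^2\,ds^2_{\mathrm{AdS}_2}\right),\qquad f=a^2\,.
\label{metric}
\eeq
The matter stress tensor is defined by $G_{\mu\nu}-g_{\mu\nu}/L^2=8\pi G\,T_{\mu\nu}$. In units of $1/(8\pi GL^2)$, its energy density and its pressure along $y$ are
\beq
\rho=1-\frac{a''}{a}\,,\qquad p=\frac{1+a'^2}{a^2}-1\,,
\label{rhop}
\eeq
and the pressure along the wall is $-\rho$. The dominant energy condition therefore reads
\beq
\nu\equiv\rho+p\geq0\,,\qquad U\equiv\rho-p\geq0\,.
\label{DEC}
\eeq
For the Lagrangian $R-(\partial\phi)^2+[2-U(\phi)]/L^2$, one has $\nu=\phi'^2$ and $U=U(\phi)$.

By a \emph{wall} we mean a positive, continuous, piecewise smooth function $a(y)$ with finitely many kinks, such that $a'/a\to\pm1$ for $y\to\pm\infty$ and \eqref{DEC} holds in the sense of distributions. At a kink $a'$ then jumps downwards, which describes a brane of positive tension. We make no assumption on the number of minima of $a$.

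Differentiating \eqref{rhop}, or substituting it, gives
\beq
f''=4f-2-2Uf\,,\qquad p'=-2\nu\,\frac{a'}{a}\,,\qquad (a^4p)'=-2Ua^3a'\,.
\label{ids}
\eeq
Let $(y_0,\infty)$ be the largest half-line on which $a'>0$. There $p$ is non-increasing and tends to zero, so that
\beq
p\geq0\qquad\text{for }y>y_0\,.
\label{ppos}
\eeq
The last identity in \eqref{ids} then shows that $a^4p$ is bounded at large $y$. Setting $F=f-\frac12$, we have $4a^4p=F'^2-4F^2+1$, and hence $F'/F=2+O(f^{-2})$. The same argument applies at $y\to-\infty$. With a suitable choice of the origin of $y$, we obtain
\beq
f=\frac14\,e^{2|y|-\kappa}+\frac12+O(e^{-2|y|})\,,\qquad |a'|=a+O(1/a)\,,
\label{asym}
\eeq
for some constant $\kappa$.

This is the constant in \eqref{defs}. Indeed, with $ds^2_{\mathrm{AdS}_2}=(dz^2-dt^2)/z^2$, the geodesic of a centered interval lies at $z=l/2$ and is cut off at $a=z/\delta$ \cite{Azeyanagi}. By \eqref{asym}, its length is $L[2\log(l/\delta)+\kappa]$.

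The two basic examples with a given $\kappa\geq0$ are
\beq
a_\J^2=\frac12\left(1+e^{-\kappa}\cosh2y\right),\qquad
a_\RS=\cosh\left(|y|-\frac\kappa2\right).
\eeq
The Janus wall has $U=0$ and $\nu=\gamma^2/a^4$. The two examples are joined by the family
\beq
f=\frac12\left[1+e^{-\kappa_1}\cosh\left(2|y|-\kappa+\kappa_1\right)\right],\qquad0\leq\kappa_1\leq\kappa\,,
\label{family}
\eeq
which describes two Janus regions glued along a brane of non-negative tension.

\subsection{Bounds on the warp factor}

We now show that every wall satisfies
\beq
\kappa\geq0\,,\qquad a_\J(y)\leq a(y)\leq a_\RS(y)\qquad\text{for all }y\,.
\label{sandwich}
\eeq
The monotonicity of $p$ and comparisons of warp factors under the null energy condition $\nu\geq0$ are familiar from the study of entanglement and transmission across interfaces \cite{KKOSW,Arav}. The condition $U\geq0$ adds a differential inequality which is linear in $f$.

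\subsubsection*{Upper bound}

Since $a'$ can only jump downwards, its right limit at $y_0$ vanishes. Eq.~\eqref{ppos} then gives $a(y_0)\leq1$. Let $y_1\geq y_0$ be the point where $a=1$. There are three regions.
\begin{itemize}
\item For $y>y_1$, Eq.~\eqref{ppos} says that $(\operatorname{arccosh}a)'\geq1$. The function $\operatorname{arccosh}a-y$ is thus non-decreasing, and its limit is $-\kappa/2$. Hence $y_1\geq\kappa/2$ and $a\leq\cosh(y-\kappa/2)$.
\item For $y_0\leq y\leq y_1$, we have $a\leq1\leq\cosh(y-\kappa/2)$.
\item To treat $y<y_0$, note that $\rho\geq0$ makes $a'\cosh(y-y_0)-a\sinh(y-y_0)$ non-increasing. Its right limit at $y_0$ is zero, so $a/\cosh(y-y_0)$ is maximal at $y_0$. Therefore $a\leq\cosh(y-y_0)$ on the whole line. The limit $y\to+\infty$ gives $y_0\leq\kappa/2$, and so $a\leq\cosh(y-\kappa/2)$ for $y<y_0$.
\end{itemize}
We conclude that
\beq
a(y)\leq\cosh(y-\kappa/2)\qquad\text{for all }y\,.
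\label{onesided}
\eeq
Taking $y\to-\infty$ gives $\kappa\geq0$. The reflected argument gives $a\leq\cosh(y+\kappa/2)$, and the smaller of these two bounds is $a_\RS$.

\subsubsection*{Lower bound}

By \eqref{ids} and \eqref{asym}, the difference $d=f-a_\J^2$ obeys $d''\leq4d$ and vanishes at $y\to\pm\infty$. If it were negative somewhere, it would have a negative minimum. It would then be strictly concave around that minimum, which is impossible. This completes the proof of \eqref{sandwich}.

\section{Volume for the static interface}
\label{s:static}

\subsection{Single cutoff regularization}

The interface at temperature $T$ is obtained by using Rindler coordinates on the AdS$_2$ slices \cite{BGJ}. The spatial metric is $L^2[dy^2+f\,dw^2/(w^2-1)]$. In the regularization of \cite{ABBNT}, the region associated with a centered interval is
\beq
w\geq\coth(\pi Tl)\,,\qquad (w^2-1)f\leq\Lambda^2\equiv(2\pi T\delta)^{-2}-1\,.
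\eeq
These conditions rely only on the asymptotic form of the metric, and so they apply to every wall. Setting $w=\coth x$, we find
\beq
\V=L^2\int_0^{\pi Tl}\frac{dx}{\sinh x}\,\mathcal{N}(\Lambda\sinh x)\,,\qquad
\mathcal{N}(A)=\int_{a(y)\leq A}a\,dy\,.
\label{Vstatic}
\eeq
Using $a=a''+\rho a$ and \eqref{asym}, at large $A$ we have
\beq
\mathcal{N}(A)=2A+\eta+O(1/A)\,,\qquad
\eta=\int_{-\infty}^{\infty}\rho\,a\,dy=\lim_{Y\to\infty}\left(\int_{-Y}^{Y}a\,dy-e^{Y-\kappa/2}\right).
\label{eta}
\eeq

Write $\mathcal{N}=2A+\eta\,\theta(A-1)+n(A)$, where $\theta$ is the step function. The remainder $n$ is $O(A)$ at the origin and $O(1/A)$ at infinity. By dominated convergence, its contribution to the integral in \eqref{Vstatic} tends to $\chi=\int_0^\infty n\,dA/A$, which is independent of $T$ and $l$. The other two terms are elementary, and for $\delta\to0$
\beq
\mathcal{C}=\frac23\,c\left(\frac l\delta+\eta\,\log\left[\frac{\tanh(\pi Tl/2)}{\pi T\delta}\right]+\chi\right),\qquad c=\frac{3L}{2G}\,.
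\label{Cstatic}
\eeq
The limit $T\to0$ identifies $\eta$ with the coefficient in \eqref{defs}. The temperature dependence found for Janus in \cite{ABBNT} is therefore common to all the walls, which answers a question raised there.

\subsection{Comparison with the boundary entropy}

By \eqref{eta}, two walls with the same $\kappa$ satisfy
\beq
\eta_2-\eta_1=\int_{-\infty}^\infty(a_2-a_1)\,dy\,.
\eeq
Together with \eqref{sandwich}, this proves \eqref{main1} and its equality cases. Along the family \eqref{family}, $\eta$ varies continuously from $\eta_\RS$ to $\eta_\J$.

A weaker but simpler form of the bound is also useful. At fixed $y-\kappa/2$, the Janus warp factor varies as
\beq
\partial_\kappa a_\J=-\frac{e^{-\kappa-2y}}{4a_\J}\,,
\label{da}
\eeq
while the center of the wall moves by $-d\kappa/2$. Since $a_\J\geq a_\J(0)=\alpha_+$, we get
\beq
\frac{d\eta_\J}{d\kappa}=\alpha_+-\frac{e^{-\kappa}}{2}\int_0^\infty\frac{e^{-2y}}{a_\J}\,dy
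\geq\frac{2+e^{-\kappa}}{4\alpha_+}\geq\frac1{\sqrt2}\,.
\label{deta}
\eeq
Hence the coefficient of $\log(l/\delta)$ in the complexity obeys
\beq
2\sqrt2\,\log g\ \leq\ \frac23\,c\,\eta\ \leq\ \frac43\,c\,\sinh\frac{3\log g}{c}\,.
\label{simple}
\eeq

\section{Volume for the time-dependent black holes}
\label{s:slices}

\subsection{Preliminaries}

From now on $a(y)$ is even, unless stated otherwise. As in the Janus case \cite{BGH,BGK}, a quotient of the AdS$_2$ slices turns the wall into a two-sided black hole,
\beq
ds^2=L^2\left[dy^2+a^2\left(-d\tau^2+r_h^2\cos^2\tau\,d\theta^2\right)\right],\qquad\theta\sim\theta+2\pi\,.
\eeq
The $\theta$ circle has radius $Lr_hr$, where $r=a\cos\tau$. By \eqref{asym}, the mass is that of the BTZ solution $a=\cosh y$ with the same $r_h$. We anchor the slices at $t_L=t_R=t_B\geq0$ and place the cutoff at $r=r_{\max}$. The boundary value $\tau_B$ of $\tau$ is given by
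\beq
\sin\tau_B=\tanh t\,,\qquad t\equiv r_ht_B\,.
\eeq

In terms of $\sigma=\sin\tau$, a symmetric slice has volume
\beq
\V=4\pi L^2r_h\int_0^{y_{\max}}\mathcal{L}\,dy\,,\qquad
\mathcal{L}=a\sqrt{1-\sigma^2-a^2\sigma'^2}\,.
\eeq
A dependence on $\theta$ would only add a negative term under the square root. Moreover, $\mathcal{L}$ is strictly concave in $(\sigma,\sigma')$. Any solution of the Euler-Lagrange equation is therefore the unique slice of maximal volume with its boundary.

We introduce the rapidity $\beta$ of the slice and the abbreviations
\beq
v=a\tau'=\tanh\beta\,,\quad u=\sinh\beta\,,\quad\Gamma=\cosh\beta\,,\quad
Q=-\frac{\partial\mathcal{L}}{\partial\sigma'}=a^2u\,,
\eeq
\beq
h(a,Q)=\sqrt{a^2+Q^2/a^2}=a\Gamma\,.
\eeq
Subscripts on $h$ denote partial derivatives, so $h_Q=v/a$ and $h_{QQ}=h^{-3}$. The equations of motion and the conditions at the turning point are
\beq
\tau'=h_Q\,,\qquad Q'=h\tan\tau\,,\qquad\tau(0)=\tau_0\geq0\,,\qquad Q(0)=0\,.
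\label{eom}
\eeq
The second equation is equivalent to
\beq
a\beta'=\tan\tau-2a'v\,.
\label{beta}
\eeq

\subsection{Extremal slices}
\label{ss:slices}

This subsection uses the asymptotics \eqref{asym}, but not the energy condition. The variations $\xi=\partial\tau/\partial\tau_0$ and $\varpi=\cos\tau\,\partial Q/\partial\tau_0$ satisfy
\beq
\xi'=\frac{\varpi}{h^3\cos\tau}\,,\qquad\varpi'=\frac{h\,\xi}{\cos\tau}\,,\qquad\xi(0)=1\,,\quad\varpi(0)=0\,.
\label{jacobi}
\eeq
Thus $\xi\geq1$ and $\varpi\geq0$. We will need the stronger inequality
\beq
\varpi\geq\tfrac12\,Q\sigma\xi\,.
\label{slope}
\eeq
To prove it, let $X=\varpi-\frac12Q\sigma\xi$. Eqs.~\eqref{eom} and \eqref{jacobi} give
\beq
X'+\frac{Q\tan\tau}{2h^3}X=\frac{h\,\xi}{\cos\tau}
\left[1-\frac{\sin^2\tau+v^2\cos^2\tau}{2}-\frac{v^2(1-v^2)\sin^2\tau}{4}\right]>0\,,
\eeq
and $X(0)=0$.

Since $h\leq a+Q/a$, a solution can end only by reaching $\tau=\pi/2$. Fix $Y\in(0,\infty]$, and let $[0,\tau_*)$ be the largest interval of initial values whose solutions reach $Y$ with $\tau(Y)<\pi/2$. This condition is open and $\tau(Y)$ is continuous in $\tau_0$. The same is true for $Y=\infty$, because $|\tau'|<1/a$ is integrable. The value $\tau(Y)$ strictly increases with $\tau_0$. It tends to $\pi/2$ as $\tau_0\to\tau_*$, since otherwise $\tau_*$ would satisfy the condition too. Hence the solutions foliate the strip $y\geq0$, $0\leq\tau<\pi/2$, and there is one of them for each $t\geq0$.

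We next determine the behaviour at large $y$. The inequality $Q'\leq(a+Q/a)\tan\tau_B$ gives $Q=O(a)$, and hence $\tau'=O(a^{-2})$ and $(Q-a\tan\tau_B)'=O(1/a)$. Similarly, $(\varpi/\xi)'\leq h/\cos\tau$ gives $\varpi/\xi=O(a)$ and $\xi'/\xi=O(a^{-2})$. Therefore
\beq
\tau=\tau_B+O(a^{-2})\,,\qquad
Q=a\tan\tau_B-\frac{\R}{2\cos^2\tau_B}+O(1/a)\,,\qquad\frac{\varpi}{\xi}=O(a)\,,
\label{falloff}
\eeq
uniformly for $\tau_B$ in compact subsets of $[0,\pi/2)$. This defines a continuous function $\R(t)$. Since $\xi(\infty)$ is finite, we also have $d\tau_0/dt>0$.

To identify $\R$, we define
\beq
P=r\left(\Gamma\sin\tau-a'u\cos\tau\right),
\label{P}
\eeq
which tends to $\R/2$ by \eqref{falloff}. If the endpoint is displaced, the on-shell integral of $\mathcal{L}$ changes by $h\cos\tau\,dy-Q\,d\sigma$. Along the cutoff $dy=(a/a')\tan\tau\,d\tau$, and the change becomes $(a/a')P\,d\tau/\cos\tau$. As $dt=d\tau_B/\cos\tau_B$, we obtain
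\beq
W\equiv\lim_{r_{\max}\to\infty}\left(\int\mathcal{L}\,dy-r_{\max}\right),\qquad
\frac{dW}{dt}=\frac{\R}{2}\,,\qquad\frac{d\V}{dt_B}=2\pi L^2r_h^2\,\R\,.
\label{rate}
\eeq
At $t=0$, Eq.~\eqref{eta} gives $W=\eta/2$.

\subsection{Consequences of the energy condition}
\label{ss:apriori}

We claim that every slice with $t>0$ satisfies
\beq
r^2>\tfrac12\,,\qquad0<P\leq\tfrac12\R<\tfrac12\,,\qquad u^2\leq2\,.
\label{apriori}
\eeq
Let a dot denote $d/ds=\Gamma\,d/dy$, where $s$ is the signed proper distance from the turning point in units of $L$. Then $\dot r=a'\Gamma\cos\tau-u\sin\tau$, and \eqref{beta} becomes $\dot\beta=P/r^2-ua'/a$. Differentiating and using \eqref{rhop}, we find
\beq
\dot P=\nu r^2u\Gamma\,,\qquad
\ddot r=r\left(1-\rho-\nu u^2\right)-\frac{P^2}{r^3}\,,\qquad
\dot r^2=\frac{P^2}{r^2}+(1+p)r^2-1\,.
\label{constraints}
\eeq
The first equation is the known relation between volume growth and infalling momentum \cite{BMS,EF}. The other two imply that $A_\pm=r^2-\frac12\pm r\dot r$ obey
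\beq
\dot A_\pm=\pm2A_\pm\mp r^2\left(U+\nu u^2\right),\qquad
A_+A_-=\tfrac14-P^2-p\,r^4\,.
\label{Apm}
\eeq

Consider the full two-sided slice. The function $e^{-2s}A_+$ is non-increasing. It has a positive limit at $s\to+\infty$, where $A_+\sim2r^2$ and $r\propto e^s$. Thus $A_+>0$ everywhere. In the same way, $e^{2s}A_-$ is non-decreasing and $A_->0$. Adding the two gives $r^2>1/2$.

The product $A_+A_-$ stays bounded away from zero as $s\to\infty$. By \eqref{ppos} and \eqref{Apm}, this gives $\R<1$, which is a Lloyd-type bound of the kind studied in \cite{EF,Yang}. Moreover, $P$ is positive at $y=0$ and non-decreasing for $y>0$. This proves the second claim.

Finally, \eqref{beta} and \eqref{P} give
\beq
\left(\frac{\Gamma}{\cos\tau}\right)'=\frac{2P}{r}\,(\tan\tau)'\leq\sqrt2\,(\tan\tau)'\,.
\eeq
Integrating from $y=0$ and using $1/\cos\tau_0\leq1+\tan\tau_0$, we get $\Gamma\leq\cos\tau+\sqrt2\sin\tau\leq\sqrt3$. This is the last claim in \eqref{apriori}.

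\section{Growth rate of the volume}
\label{s:rate}

\subsection{Comparison of two walls}
\label{ss:comparison}

Let $a_1$ and $a_2$ be distinct walls with the same $\kappa$. We prove that
\beq
a_1\leq a_2\quad\Longrightarrow\quad\R_1(t)>\R_2(t)\quad\text{for all }t>0\,.
\label{comparison}
\eeq
Combined with \eqref{sandwich}, this gives the two inner inequalities in \eqref{main2} and their equality cases.

Let $\mathcal{Q}(y,\tau)$ be the momentum of the solution for $a_2$ which passes through $(y,\tau)$. By section \ref{ss:slices}, it is defined on the whole strip. Eqs.~\eqref{eom} and \eqref{slope} give
\beq
\partial_y\mathcal{Q}+h_Q(a_2,\mathcal{Q})\,\partial_\tau\mathcal{Q}=h(a_2,\mathcal{Q})\tan\tau\,,\qquad
\partial_\tau\mathcal{Q}\geq\tfrac12\mathcal{Q}\tan\tau\,.
\label{field}
\eeq
Now let $(\tau(y),Q(y))$ be the slice of $a_1$ at time $t$, and define $\Delta(y)=\mathcal{Q}(y,\tau(y))-Q(y)$. Then $\Delta(0)=0$ and
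\beq
\Delta'=\tan\tau\left[h(a_2,Q+\Delta)-h(a_1,Q)\right]
+\partial_\tau\mathcal{Q}\left[h_Q(a_1,Q)-h_Q(a_2,Q+\Delta)\right].
\eeq
In each bracket we add and subtract the value at $(a_2,Q)$. The difference $b=h_Q(a_1,Q)-h_Q(a_2,Q)$ is non-negative, so \eqref{field} gives $b\,\partial_\tau\mathcal{Q}\geq\frac12b\,(Q+\Delta)\tan\tau$. We arrive at
\beq
\Delta'\geq K\Delta+\tan\tau\int_{a_1}^{a_2}\partial_a\left(h-\tfrac12Qh_Q\right)da\,,
\label{Delta}
\eeq
where the integral is taken at fixed $Q$ and
\beq
K=\left(\overline{h_Q}+\tfrac12b\right)\tan\tau-\overline{h_{QQ}}\;\partial_\tau\mathcal{Q}\,.
\eeq
The bars denote averages at $a=a_2$ over momenta between $Q$ and $Q+\Delta$.

The integrand in \eqref{Delta} is
\beq
\partial_a\left(h-\tfrac12Qh_Q\right)=\frac{2+3\tilde u^2-\tilde u^4}{2\,(1+\tilde u^2)^{3/2}}\,,\qquad\tilde u=\frac{Q}{a^2}\,.
\label{positive}
\eeq
It is strictly positive, because $\tilde u\leq Q/a_1^2\leq\sqrt2$ by \eqref{apriori}.

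It remains to take $y\to\infty$. The solution for $a_2$ through $(y,\tau(y))$ has a boundary value within $O(1/a)$ of $\tau_B$, so the uniform estimates \eqref{falloff} apply to it. They improve this difference to $O(a^{-2})$, and they give $\partial_\tau\mathcal{Q}=O(a)$. Since $a_2-a_1=O(a^{-3})$, we find
\beq
\Delta(\infty)=\frac{\R_1(t)-\R_2(t)}{2\cos^2\tau_B}\,.
\eeq
Also, $|h_Q|\leq1/a$ and $h_{QQ}\leq a^{-3}$ show that $K=O(1/a)$ is integrable. The source in \eqref{Delta} is non-negative and not identically zero. Integrating, we get $\Delta(\infty)>0$, which proves \eqref{comparison}.

\subsection{Dependence on the Janus parameter}
\label{ss:janus}

Janus walls with different $\gamma$ have different $\kappa$, so they require a separate argument. In this subsection $a=a_\J$.

We vary $\kappa$ at fixed $t$ and fixed $y-\kappa/2$, using \eqref{da}. The variation of the slice does not contribute, because of \eqref{eom}. The displacement of the cutoff is $O(a^{-4})$ and does not contribute either. What remains is the displacement of the center and the explicit variation $\partial_a\mathcal{L}=h_a\cos\tau$:
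\beq
2\,\partial_\kappa W=\alpha_+\cos\tau_0-\frac{e^{-\kappa}}{2}\int_0^\infty\frac{e^{-2y}}{a}\,h_a\cos\tau\,dy\,,\qquad h_a=\frac{1-u^2}{\Gamma}\,.
\label{dW}
\eeq
The estimates of section \ref{ss:slices} allow us to differentiate under the integral with respect to $t$. Defining
\beq
Z=-\partial_{\tau_0}(h\cos\tau)\,,\qquad M=-a\,\partial_{\tau_0}(h_a\cos\tau)\,,\qquad Z_0=Z(0)=\alpha_+\sin\tau_0\,,
\eeq
we obtain
\beq
\partial_\kappa\R_\J=-\frac{d\tau_0}{dt}\left[Z_0-\int_0^\infty\frac{e^{-2y}\,M}{e^{\kappa}+\cosh2y}\,dy\right].
\label{dR}
\eeq
We have to show that the integral is smaller than $Z_0$.

Carrying out the derivatives, we find $Z=a\Gamma\sigma\xi-v\varpi/a$ and
\beq
M=\frac{a}{\Gamma^3}\left[(1-u^4)\,\sigma\xi+u(3+u^2)\frac{\varpi}{a^2}\right]
=\frac{4a\sigma\xi}{\Gamma}-\left(1+\frac{2}{\Gamma^2}\right)Z\,.
\label{M}
\eeq
We bound the three quantities $Z$, $a\sigma$ and $\xi$ in turn.
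\begin{itemize}
\item By \eqref{slope} and \eqref{apriori}, the first form in \eqref{M} gives
\beq
M\geq\frac{a\sigma\xi}{2\Gamma^3}\left(2+3u^2-u^4\right)>0\,.
\eeq
Eq.~\eqref{eom} implies $(h\cos\tau)'=a'h_a\cos\tau$, and so $Z'=Ma'/a\geq0$. Hence
\beq
Z\geq Z_0\,.
\label{b1}
\eeq
\item With $k=Q\cos\tau$, the equations of motion read $\sigma'=k/(a^3\Gamma)$ and $k'=a\sigma/\Gamma$. The coefficients of this linear system are positive and increase if $\Gamma$ is replaced by $1$. Thus $\sigma\leq\bar\sigma$, where $(a^3\bar\sigma')'=a\bar\sigma$ with the same initial data. Since $f''=4f-2$, the increasing function $N=a\bar\sigma$ satisfies $N''+(a'/a)N'=2N$. Therefore $N''\leq2N$, with $N(0)=Z_0$ and $N'(0)=0$, and
\beq
a\sigma\leq Z_0\cosh\sqrt2y\,.
\label{b2}
\eeq
\item With $D=h^3\cos\tau$, Eq.~\eqref{jacobi} becomes $\xi''+(D'/D)\,\xi'=\xi/(r\Gamma)^2$. From \eqref{beta},
\beq
\frac{D'}{D}=\frac{3(1-2v^2)a'+2v\tan\tau}{a}\geq(3-4v^2)\frac{a'}{a}\geq0\,.
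\eeq
Here we used $\tan\tau>a'v$, which is the statement $P>0$, and $v^2\leq2/3$. As $r^2>1/2$ and $\xi'\geq0$, it follows that $\xi''\leq2\xi$ and
\beq
\xi\leq\cosh\sqrt2y\,.
\label{b3}
\eeq
\end{itemize}
Let $C=\cosh^2\sqrt2y\geq1$. Inserting \eqref{b1}, \eqref{b2} and \eqref{b3} in the second form in \eqref{M}, we get
\beq
\frac{M}{Z_0}\leq\frac{4C}{\Gamma}-\frac{2}{\Gamma^2}-1\leq4C-3=2\cosh(2\sqrt2y)-1\,.
\eeq
The second step holds because the middle expression decreases with $\Gamma$ for $\Gamma\geq1$. Since $e^\kappa\geq1$, the integral in \eqref{dR} is at most $Z_0I$, with
\beq
I=\int_0^\infty\frac{e^{-2y}\left[2\cosh(2\sqrt2y)-1\right]}{2\cosh^2y}\,dy\,.
\label{I}
\eeq
We show in appendix \ref{app} that $I<1$. Hence $\partial_\kappa\R_\J<0$ for all $t>0$ and all $\kappa$. At $\kappa=0$ the geometry is BTZ, so $\R_\J(t,\kappa)<\R_\BTZ(t)$, and the two agree in the limit $\kappa\to0$.

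\subsection{The thin brane and the BTZ rate}
\label{ss:RS}

We first recall the BTZ slices \cite{SS,Carmi}. In vacuum $P$ is constant, and for $0<P<1/2$ Eq.~\eqref{constraints} gives
\beq
r^2=\frac12\left(1+\sqrt{1-4P^2}\,\cosh2s\right),\qquad
t=\mathrm{PV}\!\int_0^\infty\frac{P\,ds}{r(1-r^2)}\,.
\label{BTZ}
\eeq
The second relation expresses $P$ as the charge of the Killing time, and the principal value is taken at the horizon. The other slices with the same $P$ which reach the boundary are obtained by the isometry that shifts the two boundary times in opposite directions. For them, $t$ in \eqref{BTZ} is the average of the two times. Evaluating $P$ at $y=0$ gives $\R_\BTZ=\sin2\tau_0$, with $\tau_0<\pi/4$ by \eqref{apriori}. So $\R_\BTZ$ is strictly increasing in $t$.

The right half of the RS geometry is a portion of the BTZ spacetime $a=\cosh(y-\kappa/2)$. We continue the slice beyond the brane inside this spacetime. As $0<P<1/2$, it reaches the left boundary at some time $t'$. The function $\tau$ has its minimum $\tau_0>0$ at the brane, so $t'>0$. Therefore
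\beq
\R_\RS(t,\kappa)=\R_\BTZ\left(\frac{t+t'}{2}\right)>\R_\BTZ(t/2)\,.
\label{half}
\eeq

This bound is optimal. At the brane $P=\cosh(\kappa/2)\sin\tau_0\cos\tau_0<1/2$ and $\tau_0\leq\tau_B$, so $\tau_0\to0$ for $\kappa\to\infty$. Beyond the brane, $\tau$ increases by at most $\int_{\kappa/2}^\infty dy/\cosh y$, which also tends to zero. Thus $t'\to0$. This completes the proof of \eqref{main2}.

The bounds $\R_\BTZ(t/2)<\R(t)<1$ do not need reflection symmetry. A slice anchored at $t>0$ on both sides has a turning point $y_c$, where $\tau>0$ by \eqref{eom}. Its rate is the average of the rates of the two halves, and section \ref{ss:apriori} applies to each of them. Section \ref{ss:comparison} uses the energy condition only for $a_1$. By \eqref{onesided}, we may therefore apply it on $y\geq y_c$ with $a_2=\cosh(y-\kappa/2)$ and then argue as in \eqref{half}. The left half is treated in the same way.

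\subsection{Late times}

\subsubsection*{Relaxation exponent}

Let $\varepsilon=\sqrt{1-4P^2}\to0$ in \eqref{BTZ}. The integrand equals $2\sqrt2P+O(\varepsilon e^{2s})$ up to $s=\frac12\log(1/\varepsilon)$, and the rest of the integral stays bounded. Hence $t=\log(1/\varepsilon)/\sqrt2+O(1)$, which is the known exponential approach $1-\R_\BTZ\asymp e^{-2\sqrt2t}$ (see \cite{Carmi,BMS}). The leftmost inequality in \eqref{main2} now gives $1-\R=O(e^{-\sqrt2t})$.

For the opposite bound it suffices to consider Janus, because $\R\leq\R_\J$. Below, $C_i$ are positive constants which depend only on $\kappa$. Integrating \eqref{Apm} and using \eqref{apriori}, for $y\geq1$ and $t\geq1$ we have
\beq
e^{2s}A_-\geq\frac{1}{2\sqrt3}\int_0^1\nu u^2\,dy\geq C_1\,.
\eeq
The last step holds because $\nu>0$ and $u(y)$ increases with $t$. Set $\ell=\lim_{s\to\infty}(s-\log r)$. The product formula in \eqref{Apm} gives
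\beq
\tfrac14\left(1-\R_\J^2\right)\geq2C_1\,e^{-2\ell}\,.
\label{ell}
\eeq
Now $A_->0$ implies $\dot r<r$. With $r_0=r(0)\in(1/\sqrt2,1]$, we therefore have
\beq
W+r_0=\int_0^\infty r\left(1-\frac{\dot r}{r}\right)ds\geq\frac{\ell+\log r_0}{\sqrt2}\,.
\eeq
Since $\R<1$, we also have $W\leq(\eta+t)/2$, and so $\ell\leq t/\sqrt2+C_2$. Eq.~\eqref{ell} gives $1-\R_\J\geq C_3e^{-\sqrt2t}$, which proves \eqref{main3}.

\subsubsection*{Residual volume}

Let $\Delta\V(t)$ be the excess of volume over BTZ. It starts from $2\pi L^2r_h\eta$ and strictly decreases, by \eqref{main2}. It was seen numerically in \cite{ABBNT} that it does not tend to zero for Janus. To prove this, we use $h_a\cos\tau\leq\cos\tau_0$ in \eqref{dW} and compare with \eqref{deta}. This gives $2\,\partial_\kappa W\geq\cos\tau_0\,d\eta_\J/d\kappa$. Since $\cos\tau_0\geq r_0>1/\sqrt2$, integration over $\kappa$ yields
\beq
\Delta\V_\J(t)\geq\frac{1}{\sqrt2}\,\Delta\V_\J(0)\qquad\text{for all }t\,.
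\eeq

\subsection{Early times and the role of the energy condition}
\label{ss:early}

To first order in $t$, Eq.~\eqref{eom} becomes $\tau'=Q/a^3$ and $Q'=a\tau$, while $P=a\tau-a'Q/a$. The ratio $\lambda=Q/(aP)$ then satisfies
\beq
\frac{d\lambda}{d\mu}=1-\nu a^2\lambda^2\,,\qquad\lambda(0)=0\,,\qquad
\frac{d\R}{dt}\Big|_{t=0}=\frac{2}{\lambda_\infty}\,,
\label{riccati}
\eeq
where $d\mu=dy/a$ and $\lambda_\infty$ is the boundary value. At a kink, $1/\lambda+a'$ is continuous. For RS we immediately get $\lambda_\infty=\frac\pi2+\arctan\sinh\frac\kappa2$.

For Janus, setting $\lambda=\psi/\partial_\mu\psi$ gives the Lam\'e equation $\partial_\mu^2\psi=\gamma^2\psi/f$. Using $(\partial_\mu f)^2=4f(f^2-f+\gamma^2/2)$, one checks that its odd solution is
\beq
\psi=\sqrt E\,\sinh\left(\frac{\gamma}{\sqrt2}\int_0^\mu\frac{d\mu}{E}\right),\qquad E=1-\frac{\gamma^2}{2f}\,.
\eeq
We have $f=\alpha_+^2/\mathrm{sn}^2(\mathbb{K}(m)-\alpha_+\mu\,|\,m)$ \cite{BGH} and $\gamma=\sqrt2\,\alpha_+\alpha_-$. At the boundary $E=1$ and $\partial_\mu E=0$, so that
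\beq
\frac{d\R_\J}{dt}\Big|_{t=0}=\sqrt2\,\gamma\,\coth\left[\alpha_-\,\Pi(\alpha_-^2\,|\,m)\right],\qquad
\Pi(n|m)=\int_0^{\mathbb{K}(m)}\frac{dx}{1-n\,\mathrm{sn}^2(x|m)}\,.
\eeq
As $\kappa$ goes from $0$ to $\infty$, the initial slope decreases from $4/\pi$ to $1$ for Janus, and from $4/\pi$ to $2/\pi$ for RS.

Eq.~\eqref{riccati} also shows that the null energy condition alone would not suffice. Take $a=\cosh(\sqrt2y)/\sqrt2$ in the region $a\leq\sqrt2$, joined continuously to $\cosh(|y|-\kappa/2)$ outside. Going outwards, $|a'|$ drops from $\sqrt3$ to $1$ at the junctions. Thus $\nu\geq0$, but $U<0$ inside. One finds
\beq
\kappa=\sqrt2\log(2+\sqrt3)-2\log(1+\sqrt2)>0\,,\qquad\eta=\sqrt3-2<0\,,
\eeq
\beq
\lambda_\infty=\frac\pi4+\left(\frac3\pi+\sqrt3-1\right)^{-1}<\frac\pi2\,.
\eeq
This geometry violates \eqref{main1}, and at early times its rate exceeds the BTZ one.

\section{Conclusions}
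\label{s:concl}

The boundary entropy does not determine the volume complexity of an interface, but under the dominant energy condition it fixes its exact range,
\beq
\eta_\J(\kappa)\leq\eta\leq2\sinh\frac\kappa2\,,\qquad\kappa=\frac6c\log g\,.
\eeq
Janus is the least complex interface with a given $g$, and the thin brane is the most complex one. The same holds for boundary CFTs dual to half of a symmetric wall, after halving $\eta$ and $\kappa$.

For the symmetric time-dependent black holes, Janus has the largest rate at given $g$ and the thin brane has the smallest. Every non-trivial wall lowers the rate below the BTZ value, but never as far as the value that BTZ has at half of the elapsed time. The late-time rate is therefore universal, while the exponent of the approach to it is halved by an arbitrarily weak wall.

Some questions are left open:
\begin{itemize}
\item Without reflection symmetry, we proved \eqref{main1} and $\R_\BTZ(t/2)<\R(t)<1$. We do not know whether the full chain \eqref{main2} holds in that case.
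\item The dominant energy condition excludes scalars of negative mass squared, which are dual to relevant operators. The example of section \ref{ss:early} shows that bounds for such walls must involve more data than $g$.
\item In higher dimensions the analogue of the first equation in \eqref{ids} is non-linear. It would be interesting to know whether Janus AdS$_5$ \cite{BBT} is still extremal, and whether the action complexity \cite{ABBN} obeys any similar bound.
\end{itemize}

\appendix
\section{An integral inequality}
\label{app}

With $x=e^{-2y}$, the integral \eqref{I} becomes
\beq
I=\int_0^1\frac{\omega(x)}{(1+x)^2}\,dx\,,\qquad\omega(x)=x^{1-\sqrt2}+x^{1+\sqrt2}-x>0\,.
\eeq
The moments of $\omega$ are rational:
\beq
\int_0^1x^j\omega\,dx=\frac{2(j+2)}{(j+2)^2-2}-\frac1{j+2}=\frac32\,,\ \frac{11}{21}\,,\ \frac9{28}\qquad\text{for }j=0,1,2\,.
\eeq
The identity
\beq
(27-44x+28x^2)(1+x)^2-27=x(1-2x)^2(10+7x)
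\eeq
shows that $(1+x)^{-2}\leq(27-44x+28x^2)/27$ for $x\geq0$. Therefore
\beq
I\leq\frac32-\frac{44}{27}\cdot\frac{11}{21}+\frac{28}{27}\cdot\frac9{28}=\frac{1111}{1134}<1\,.
\eeq

\end{document}
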